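\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}

\providecommand{\RR}{\mathbin{R}}
\newcommand{\evid}[1]{\textsf{#1}}

\begin{document}
\title{The Abstract Factorization Theorem by Direct Descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We give a three-sentence proof, from the definitions alone, of S.~Tringali's theorem that every $\preceq$-non-unit of a monoid with an artinian preorder $\preceq$ is a product of $\preceq$-irreducibles. The method is classical infinite descent, and it dispenses with the lemma on minimal elements behind the published proofs. Its one non-trivial step is an instance of the axiom of dependent choice. We show that this step cannot be removed: over ZF, the theorem is equivalent to that axiom. Descent also shortens the proof of Tringali's extension of P.\,M.~Cohn's theorem on atomic factorizations.
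\end{abstract}
\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:1}

Let $H$ be a monoid (terminology is fixed in Sects.~\ref{sec:2} and \ref{sec:3}). Chain conditions on $H$ often force its elements to break into pieces that admit no further splitting. By a theorem of P.\,M.~Cohn \cite[Proposition 0.9.3]{Co06}, the non-units of $H$ are products of atoms when $H$ is cancellative and has the ascending chain condition on both principal left and principal right ideals. Y.~Fan and S.~Tringali \cite[Theorem 2.28(i)]{FaTr18} weakened cancellativity to unit-cancellativity, while D.\,D.~Anderson and S.~Valdes-Leon \cite[Theorem 3.2]{AnVL96} obtained factorizations into irreducibles in commutative rings with zero divisors. Tringali \cite[Theorem 3.10]{Tr22} then found a common source for these results, his \emph{abstract factorization theorem}: if $\preceq$ is any artinian preorder on $H$, then each $\preceq$-non-unit is a product of $\preceq$-irreducibles.

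The proof in \cite{Tr22} has two stages. The first is a lemma \cite[Remark 3.9(3)]{Tr22} asserting that every non-empty subset of $H$ has a $\preceq$-minimal element. It is proved by defining a sequence by cases and examining the point at which the sequence stabilizes. The second stage applies the lemma to the set of counterexamples and refutes a minimal one. The other proofs we know of, due to L.~Cossu and Tringali \cite[Theorem 3.4]{CoTr24} and to Tringali \cite[Lemma 2.3]{Tr23}, refine the statement but keep both stages; see also Cossu's survey \cite[Sect.~2]{Cos23}.

Here we do the following:
\begin{enumerate}[label=(\textsc{r}\arabic*)]
\item\label{it:R1} We prove the theorem in a single stage, with no lemma and no notion of minimality (Theorem \ref{thm:main}). The same three sentences give the existence statements of \cite{CoTr24} and \cite{Tr23} just cited (Remarks \ref{rem:refinements}).
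\item\label{it:R2} We show that the theorem implies the axiom of dependent choice, which is the only principle our proof invokes (Theorem \ref{thm:DC}).
\item\label{it:R3} We reprove the extension of Cohn's theorem in \cite[Theorem 4.5 and Corollary 4.6]{Tr22} without two of the ingredients used there (Theorem \ref{thm:cohn}).
\end{enumerate}

The claim made in \ref{it:R1} is a limited one. The original proof is already short, and ours is simpler because it omits a stage, not because it contains a new idea. Descent through proper divisors goes back to Euclid (\emph{Elements}, Book VII, Proposition 31), and descent through elements having no factorization is a standard textbook proof of the existence of factorizations in a principal ideal domain. A reader who takes the lemma on minimal elements for granted may fairly regard the two proofs as forms of the same induction. We have not found a shorter proof based on a different principle, and \ref{it:R2} goes some way towards explaining why.

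As for \ref{it:R2}, W.~Hodges \cite{Ho76} showed that ZF does not prove unique factorization in principal ideal domains, and N.~Greenberg and A.~Melnikov \cite{GrMe17} coded trees into divisibility relations to study atomicity in reverse mathematics. We also code a tree into divisibility, in a much easier setting. We are not aware of an earlier statement of the equivalence in Theorem \ref{thm:DC}.

\section{Preliminaries}\label{sec:2}

This section only fixes language; it contains no result needed for the main proof.

\subsection{Generalities}\label{sec:2.1}
We write $\mathbb N$ for the non-negative integers, and all sequences are indexed by $\mathbb N$. We work in ZFC, except in Theorem \ref{thm:DC}, where the base theory is ZF. The \evid{axiom of dependent choice} (DC) is the following consequence of the axiom of choice: if $R$ is a binary relation on a non-empty set $X$ and for each $x \in X$ there is $y \in X$ with $x \RR y$, then some sequence $(x_k)_{k \ge 0}$ in $X$ satisfies $x_k \RR x_{k+1}$ for all $k$.

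\subsection{Monoids}\label{sec:2.2}
Monoids are written multiplicatively, and $1_H$ is the identity of a monoid $H$. A \evid{product} of elements of a given kind is a finite product with at least one factor. A \evid{unit} is an element with a two-sided inverse, and an \evid{atom} is a non-unit that is not a product of two non-units.

We say that $H$ has the \evid{ACCPR}, the \evid{ACCPL}, or the \evid{ACCP} if there is no strictly ascending sequence of sets of the form $xH$, $Hx$, or $HxH$, respectively, with $x \in H$.

\section{Preorders and Descent in Monoids}\label{sec:3}

We first recall the notions from \cite[Definitions 3.6 and 3.8]{Tr22} that occur in the main theorem. A \evid{preorder} is a reflexive and transitive relation $\preceq$, and $x \prec y$ abbreviates ``$x \preceq y$ and $y \npreceq x$''.

\begin{definition}\label{def:basic}
Let $\preceq$ be a preorder on a monoid $H$, not assumed compatible with the multiplication.
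\begin{itemize}[leftmargin=1cm]
\item An element $x$ is a \evid{$\preceq$-non-unit} unless $x \preceq 1_H \preceq x$.
\item A $\preceq$-non-unit $x$ is \evid{$\preceq$-irreducible} unless $x = yz$ for some $\preceq$-non-units $y, z \prec x$.
\item A sequence $(x_k)_{k \ge 0}$ in $H$ is \evid{$\preceq$-decreasing} if $x_{k+1} \prec x_k$ for all $k$, and $\preceq$ is \evid{artinian} if no such sequence exists.
\end{itemize}
\end{definition}

This is one of two equivalent formulations of the artinian condition given in \cite{Tr22}. The other asks that a sequence with $x_{k+1} \preceq x_k$ for all $k$ have only finitely many strict steps. Their equivalence needs no choice: if there are infinitely many strict steps, the terms at which they begin form a $\preceq$-decreasing sequence.

The basic example is the \evid{divisibility preorder}, in which $x \mid_H y$ means $y \in HxH$. It is artinian exactly when $H$ has the ACCP.

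\begin{theorem}[Tringali]\label{thm:main}
If $\preceq$ is an artinian preorder on a monoid $H$, then each $\preceq$-non-unit of $H$ is a product of $\preceq$-irreducibles.
\end{theorem}

\begin{proof}
Call a $\preceq$-non-unit \emph{bad} if it is not a product of $\preceq$-irreducibles. A bad $x$ is not $\preceq$-irreducible, so $x = yz$ with $\preceq$-non-units $y, z \prec x$, one of which is bad because $x$ is. By repetition of this step, a bad element would start a $\preceq$-decreasing sequence, so no element is bad.
\end{proof}

\begin{remarks}\label{rem:refinements}
(1) Let $s$ be an integer $\ge 2$ or $\infty$. Following \cite{CoTr24, Tr23}, a $\preceq$-non-unit $x$ is \evid{$\preceq$-irreducible of degree $s$} unless $x = y_1 \cdots y_n$ for some integer $n$ with $2 \le n \le s$ and some $\preceq$-non-units $y_1, \ldots, y_n \prec x$. With $y_1 \cdots y_n$ in place of $yz$, the proof yields factorizations into $\preceq$-irreducibles of degree $s$. This is the existence part of \cite[Theorem 3.4]{CoTr24}.

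(2) The sequence produced by the proof starts at the given bad element. So, for an arbitrary preorder $\preceq$, a $\preceq$-non-unit that starts no $\preceq$-decreasing sequence is a product of $\preceq$-irreducibles of degree $s$, and hence so is any product of such elements. This is \cite[Lemma 2.3 and Theorem 2.4]{Tr23}.
\end{remarks}

The ``repetition'' in the proof of Theorem \ref{thm:main} is DC, applied to the set of bad elements with $x \RR y$ meaning $y \prec x$. The rest merely unfolds Definition \ref{def:basic}. The next result, which plays no part in that proof, shows that no weaker principle would do.

\begin{theorem}\label{thm:DC}
Over ZF, the following statements are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{DC:a} The axiom of dependent choice.
\item\label{DC:b} Theorem \ref{thm:main}.
\item\label{DC:c} Every non-trivial, commutative, idempotent monoid $H$ with the ACCP has a $\mid_H$-irreducible.
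\end{enumerate}
\end{theorem}

\begin{proof}
We have just seen that \ref{DC:a} $\Rightarrow$ \ref{DC:b}. For the other implications, note that in a commutative idempotent monoid $H$,
\begin{equation}\label{eq:div}
s \mid_H t \quad \text{if and only if} \quad st = t,
\end{equation}
because $t = sw$ gives $st = s^2 w = t$. In particular, only $1_H$ divides $1_H$, so the $\mid_H$-non-units are the elements other than $1_H$.

\smallskip

\ref{DC:b} $\Rightarrow$ \ref{DC:c}: Apply Theorem \ref{thm:main} to the preorder $\mid_H$ and any element other than $1_H$.

\smallskip

\ref{DC:c} $\Rightarrow$ \ref{DC:a}: Let $X$ and $R$ satisfy the hypotheses of DC. Let $T$ be the set of all finite words
\[
(x_1, e_1) \ast \cdots \ast (x_n, e_n) \qquad (n \in \mathbb N)
\]
over the alphabet $X \times \{0,1\}$ such that $x_i \RR x_{i+1}$ for $1 \le i < n$; here $\ast$ is concatenation. The set $T$ contains the empty word and is closed under taking prefixes. Define the product of two words in $T$ to be their longest common prefix. This is the meet for the prefix order, so it is associative, commutative, and idempotent. Adjoining a new element $1_H$ as an identity, we obtain a non-trivial, commutative, idempotent monoid $H$. Its set of $\mid_H$-non-units is $T$, and by Eq.~\eqref{eq:div}, a word $s \in T$ divides a word $t \in T$ exactly when $t$ is a prefix of $s$.

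Let $t \in T$. By the hypotheses on $X$ and $R$, there is $x \in X$ such that $t \ast (x,0)$ and $t \ast (x,1)$ both lie in $T$. The product of these two words is $t$, and $t$ divides neither of them. Thus $H$ has no $\mid_H$-irreducible, and \ref{DC:c} provides a $\mid_H$-decreasing sequence $(t_k)_{k \ge 0}$.

No $t_k$ equals $1_H$, since $t_k \nmid_H t_{k+1}$. Therefore each $t_k$ is a proper prefix of $t_{k+1}$, and the $t_k$ are prefixes of a unique infinite word. The first coordinates of its letters form the sequence required by DC.
\end{proof}

If ZF is consistent, then DC does not follow from ZF together with the axiom of countable choice \cite[Ch.~8]{Je73}. Hence neither does Theorem \ref{thm:main}.

\section{Applications}\label{sec:4}

We now turn to atomic factorizations, where descent saves more. As in \cite[Definition 4.2]{Tr22}, a monoid is \evid{unit-cancellative} if each of the equations $xy = x$ and $yx = x$ forces $y$ to be a unit, and \evid{acyclic} if $uxv = x$ forces $u$ and $v$ to be units. Taking $u$ or $v$ to be the identity shows that acyclic monoids are unit-cancellative.

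Apart from condition \ref{C:c}, the theorem below is \cite[Corollary 4.6]{Tr22}. That condition is essentially the noetherianity of Garside theory \cite[Sect.~II.2]{De15}. The partial products used for \ref{C:a} $\Rightarrow$ \ref{C:c} come from Part 2 of the proof of \cite[Theorem 4.5]{Tr22}; for cancellative monoids, see also \cite[Sect.~II.2]{De15} and \cite[Proposition 2.15]{Me26}. What we avoid is the separate proof of acyclicity by minimal elements (Part 1 of the proof of \cite[Theorem 4.5]{Tr22}) and the comparison of atoms with $\mid_H$-irreducibles \cite[Corollary 4.4]{Tr22}.

\begin{theorem}\label{thm:cohn}
For a monoid $H$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{C:a} $H$ is unit-cancellative and has the ACCPR and the ACCPL.
\item\label{C:b} $H$ is acyclic and has the ACCP.
\item\label{C:c} Whenever $x_k = u_k x_{k+1} v_k$ in $H$ for all $k \in \mathbb N$, both $u_k$ and $v_k$ are units for all large $k$.
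\end{enumerate}
When they hold, each non-unit of $H$ is a product of atoms.
\end{theorem}

\begin{proof}
In a unit-cancellative monoid, $pq$ is a unit only if $p$ and $q$ are. Indeed, $r := q(pq)^{-1}$ satisfies $pr = 1_H$. Then $p(rp) = p$, so $rp$ is a unit and $p$ also has a left inverse. Thus $p$ is a unit, and hence so is $q$. We use this in the first two implications.

\smallskip

\ref{C:a} $\Rightarrow$ \ref{C:c}: Put $y_0 := x_0$ and $y_k := u_0 \cdots u_{k-1} x_k$ for $k \ge 1$, so that $y_k = y_{k+1} v_k$. For each large $k$, the ACCPR gives $w \in H$ with $y_{k+1} = y_k w$. Then $y_k = y_k (w v_k)$, so $wv_k$ is a unit, and hence so is $v_k$. The ACCPL takes care of $u_k$ symmetrically.

\smallskip

\ref{C:b} $\Rightarrow$ \ref{C:c}: For each large $k$, the ACCP gives $p, q \in H$ with $x_{k+1} = p x_k q$. Then $x_k = (u_k p) x_k (q v_k)$, so $u_k p$ and $q v_k$ are units, and hence so are $u_k$ and $v_k$.

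\smallskip

\ref{C:c} $\Rightarrow$ \ref{C:a} and \ref{C:b}: Applied to constant sequences, \ref{C:c} says that $H$ is acyclic, hence unit-cancellative. If $x_0, x_1, \ldots$ generate an ascending chain of principal right, left, or two-sided ideals, we can write $x_k = u_k x_{k+1} v_k$, with $u_k = 1_H$ in the first case and $v_k = 1_H$ in the second. For large $k$ we get $x_{k+1} = u_k^{-1} x_k v_k^{-1}$, so the chain stabilizes.

\smallskip

Finally, assume \ref{C:c} and call a non-unit \emph{bad} if it is not a product of atoms. A bad $x$ is a product of two non-units, one of which is bad. So $x = u x' v$, where $x'$ is bad and $u$ or $v$ is a non-unit. Repetition of this step would contradict \ref{C:c}, so no element is bad.
\end{proof}

Acyclicity cannot be replaced by cancellativity in condition \ref{C:b}. This can be seen from a classical simple semigroup without idempotents (cf.~the exercises to \cite[Sect.~2.1]{ClPr61}).

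\begin{example}\label{exa:affine}
Write $(a,b)$ for the map $t \mapsto at + b$ of the rational line, so that $(a,b)(c,d) = (ac, ad+b)$ under composition. The maps with $a, b > 0$ form a semigroup $S$ not containing $(1,0)$. The monoid $H := S \cup \{(1,0)\}$ lies in a group, so it is cancellative, and its set of non-units is $S$. Given $(c,d), (g,h) \in S$, put $a := h/(2c+2d)$ and $e := g/(ac)$. Then
\[
(a, h/2)\,(c,d)\,(e,1) = (g,h).
\]
Hence $SxS = S$ for every $x \in S$. It follows that the only principal two-sided ideals are $H$ and $S$, so $H$ has the ACCP. It also follows that $x \in SxS$ for every $x \in S$, so $H$ is not acyclic and has no atoms.

In particular, a unit-cancellative monoid with the ACCP need not be acyclic, which answers a question in \cite[Sect.~5]{Tr22}.
\end{example}

\section{Closing remarks and open questions}\label{sec:5}

Theorem \ref{thm:DC} measures logical strength, not length. It shows that any proof of Theorem \ref{thm:main} in full generality must rely on principles that imply DC. For particular monoids less is needed. If $H$ can be well-ordered (e.g., if it is countable), one may always pass from $x$ to the first bad element $y \prec x$, and the descent takes place in ZF.

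The monoids constructed for Theorem \ref{thm:DC} are idempotent, and so are far from cancellative. We do not know whether DC already follows, over ZF, from the statement that every non-unit of a cancellative commutative monoid with the ACCP is a product of atoms. The same can be asked with attention restricted to the non-zero elements of an integral domain.

\end{document}
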